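\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\proof{\noindent{\bf Proof. }}
\def\fin{\hfill$\square$\medskip}
\def\Z{\mathcal{Z}}
\def\H{\mathcal{H}}
\def\W{\mathcal{W}}
\def\V{\mathcal{V}}
\def\T{\mathcal{T}}
\def\n{\mathcal{N}}
\def\N{{\bf N}}
\def\F{{\bf F}}
\def\rz{\mathbb{R}}
\def\e{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\Tr{{\rm Tr}}
\def\dG{{\rm d}\Gamma}

\begin{document}
\title{Mean field propagation of Wigner measures for critical pair potentials and bosonic states without energy bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In dimension $d\geq3$, the Wigner measures of a many-boson system are shown to follow the $L^2$ Hartree flow for every pair potential in $L^{d/2}+L^\infty_0$ and every family of states with a tight particle number. No assumption is made on moments, compactness or kinetic energy. The proof rests on a Kato smoothing estimate for the interacting dynamics which is uniform in the number of particles. Weak $L^{d/2}$ singularities are covered at small mass, and a restriction on the mass is then necessary. A localized form of the estimate reaches arbitrary mass for states without defect of compactness, and gives a derivation of the mass-critical Hartree equation for data of infinite energy.
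\end{abstract}

\section{Introduction}
Let $d\geq3$, $\Z=L^2(\rz^d)$ and $\H=\Gamma_s(\Z)$. We follow the conventions of Ammari and Nier \cite{AN11}:
$$[a(f),a^*(g)]=\e\la f,g\ra,\qquad W(\xi)=e^{i(a(\xi)+a^*(\xi))/\sqrt2},\qquad \N=\dG(1).$$
On the $n$-particle sector, $\N=\e n$ and the Hamiltonian $H_\e$ is given by
\begin{equation}\label{eq.H}
\e^{-1}H_\e=H_0+\e\sum_{j<l}V(x_j-x_l),\qquad H_0=-\sum_{j=1}^n\Delta_{x_j}.
\end{equation}
The potential is real and even, and satisfies
\begin{equation}\label{eq.V}
|\{|V|>\lambda\}|<\infty\quad\forall\lambda>0,\qquad
\kappa(V):=\limsup_{\lambda\to\infty}\lambda\,|\{|V|>\lambda\}|^{2/d}<\infty .
\end{equation}
One has $\kappa(V)=0$ when $V\in L^{d/2}+L^\infty_0$, where $L^\infty_0$ denotes the bounded functions vanishing at infinity. For $V=c|x|^{-2}$, $\kappa(V)$ is a multiple of $|c|$. The mean field equation is
\begin{equation}\label{eq.hartree}
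i\partial_tu=-\Delta u+(V*|u|^2)u .
\end{equation}
Its maximal flow in $\Z$, recalled in Lemma~\ref{le.flow}, is denoted by $\F_t$.

We allow $V$ to be replaced in \eqref{eq.H} by
$$V_{\lambda_\e}=\max(-\lambda_\e,\min(V,\lambda_\e)),\qquad\lambda_\e\in(0,\infty],\quad\lambda_\e\to\infty .$$
Without cut-off, $\lambda_\e=\infty$, the operator \eqref{eq.H} is the form sum on $H^1$. This defines it on all sectors if $V\geq0$ or $\kappa(V)=0$. In general it defines it when $\kappa(V)\e n<\delta_d$, with $\delta_d$ as in Theorem~\ref{th.main}, and any self-adjoint operator may be taken on the other sectors.

For normal states $\varrho_\e$ we set $\varrho_\e(t)=e^{-itH_\e/\e}\varrho_\e e^{itH_\e/\e}$. A family or sequence $(\varrho_\e)$ is \emph{tight} if
$$\lim_{m\to\infty}\limsup_{\e\to0}\Tr[\varrho_\e1(\N>m)]=0 .$$
It has the \emph{single Wigner measure} $\mu$ if $\Tr[\varrho_\e W(\xi)]\to\int e^{i\sqrt2{\rm Re}\la\xi,z\ra}d\mu(z)$ for all $\xi\in\Z$.

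\medskip
The main theorem of \cite{AN11} states that $\mu_t=(\F_t)_*\mu_0$ for bounded interactions, under the condition
$$
(PI)\qquad \lim_{\e\to0}\Tr[\varrho_\e\N^\alpha]=\int_\Z|z|^{2\alpha}d\mu_0(z)<\infty\quad\text{for all }\alpha\in\mathbb N .
$$
Later results replace $(PI)$ by another source of compactness. Liard and Pawilowski \cite{LP} assume that the interaction has a compact kernel, which excludes pair potentials. Ammari and Nier \cite{AN15} treat Coulomb singularities under a uniform bound on a moment of the kinetic energy. Liard \cite{Li} and Rouffort \cite{Ro} reach form bounded interactions, including $L^{d/2}+L^\infty_0$, when the kinetic energy per particle is bounded. In the last three works, the Wigner measures live on the energy space.

For condensed states, Fr\"ohlich, Knowles and Schwarz \cite{FKS} handle the Coulomb singularity by inserting the Kato smoothing of the free flow in a graph expansion. Knowles and Pickl \cite{KP} allow stronger singularities, including $c|x|^{-2}$, under regularity assumptions on the Hartree solution.

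Our main result needs neither $(PI)$ nor any substitute for it.

\begin{thm}\label{th.main}
There is $\delta_d>0$ with the following property. Let $V$ satisfy \eqref{eq.V} and let $(\varrho_\e)$ be a tight family of normal states with a single Wigner measure $\mu_0$. Assume that $\kappa(V)=0$, or that $\Tr[\varrho_\e1(\N>m)]\to0$ for some $m$ with $\kappa(V)m<\delta_d$.\\
Then for all $t\in\rz$, $\F_t$ is defined $\mu_0$-almost everywhere and $(\varrho_\e(t))$ has the single Wigner measure $\mu_t=(\F_t)_*\mu_0$.
\end{thm}

The smallness of $\kappa(V)m$ can be dropped when no mass is lost in the limit. This means, with $p$ ranging over the finite rank orthogonal projections,
$$
(NL)\qquad \inf_p\ \limsup_{\e\to0}\Tr\big[\varrho_\e1(\dG(1-p)>\eta)\big]=0\quad\text{for all }\eta>0 .
$$
This condition is weaker than $(PI)$. Put $\Lambda_\e=\exp\exp(\e^{-1/3})$.

\begin{thm}\label{th.large}
Let $V$ satisfy \eqref{eq.V} and let $(\varrho_\e)$ be a tight family with a single Wigner measure $\mu_0$, satisfying $(NL)$. Assume one of the following:
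\begin{itemize}
\item[(i)] $d\geq5$, and $V\geq0$ whenever $\lambda_\e=\infty$;
\item[(ii)] $\lambda_\e\leq\Lambda_\e$;
\item[(iii)] $V\geq0$ and $\Tr[\varrho_\e1(\dG(-\Delta)>\Lambda_\e)]\to0$.
\end{itemize}
Then $(\varrho_\e(t))$ has the single Wigner measure $\mu_t=(\F_t)_*\mu_0$ for every $t$ such that $\F_t$ is defined $\mu_0$-almost everywhere.
\end{thm}

\begin{cor}\label{co.bbgky}
If $(PI)$ holds in either theorem, then $\Tr[\varrho_\e(t)b^{Wick}]\to\int b\,d\mu_t$ for every polynomial $b$ with bounded kernels. If moreover $\mu_0\neq\delta_0$, the reduced density matrices converge in trace norm:
$$
\gamma_\e^{(k)}(t)\longrightarrow\Big(\int|z|^{2k}d\mu_t\Big)^{-1}\int|z^{\otimes k}\ra\la z^{\otimes k}|\,d\mu_t(z).
$$
\end{cor}

\noindent\textbf{Comments:} The exponent $d/2$ is critical for the $L^2$ scaling of \eqref{eq.hartree}. Theorem~\ref{th.main} is false for $V=-|x|^{-2}$ at the mass of the ground state, and it is false if $V$ does not vanish at infinity (Proposition~\ref{pr.counter}). The second example also shows that it cannot hold in the abstract setting of \cite{AN11}. Our results concern the operators \eqref{eq.H} only.

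Ma, Miao, Rosenzweig and Zheng \cite{MMRZ} proved that the defocusing equation with $V=|x|^{-2}$ is globally well posed in $L^2$, and asked in passing for its derivation from the $n$-body problem. Corollary~\ref{co.critical} gives such a derivation at the $L^2$ level.

Two points remain open. We do not know whether Theorem~\ref{th.main} holds for $V=+|x|^{-2}$ at large mass. For $d=3,4$, we cannot remove the doubly exponential restriction (ii) or (iii) from Theorem~\ref{th.large}.

The new ingredient is the bound
$$\int_0^T\big\||V(x_1-x_2)|^{1/2}\Psi(t)\big\|^2dt\leq C\|\Psi(0)\|^2$$
for the interacting flow, with $C$ independent of $n$. Hong \cite{Ho} obtained $n$-body Strichartz estimates by perturbing the free flow, for couplings of order $n^{-2}$. Here only two particles are made free, and the $n-2$ others keep interacting. The dispersive bound between two different pairs goes back to Iorio and O'Carroll \cite{IO}, and the dyadic summation is modelled on Keel and Tao \cite{KT}. Cut-offs in the number of bad particles come from Pickl's counting method, see \cite{KP}. The identification of the limit by a superposition principle follows the strategy of \cite{AN15,AL,Ro}.

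\medskip
\noindent\textbf{Outline:} Section~\ref{se.disp} proves the uniform smoothing estimates. In Section~\ref{se.dyn} they are used to derive and solve a Liouville equation, first for states localized in a ball; the general case is treated in Subsection~\ref{se.proof}. Section~\ref{se.ex} contains examples and counterexamples.

\section{Information carried by dispersion}\label{se.disp}
In this section $C$ depends only on $d$. The constants $C'$ may also depend on $V$ and on the parameters $\kappa',\lambda_0,m,K,\delta$ below. They never depend on $n$, $\e$ or the cut-off $\lambda$.

\subsection{Free estimates}
Let $\W$ be the set of bounded real functions $w$ on $\rz^d$ such that $|\{|w|>s\}|\leq s^{-d}$ for all $s>0$. We write $w_{jl}$ for the multiplication by $w(x_j-x_l)$. For $K\geq0$, let $P=1(|D|\leq K)$ and $Q=1-P$, and let $P_j,Q_j$ act on $x_j$. For $w\in\W$,
\begin{equation}\label{eq.free}
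\|w_{jl}e^{-itH_0}f\|_{L^2_t(\rz;L^2)}\leq C\|f\|,\qquad
\|w_{jl}P_j\|+\|w_{jl}(1-Q_jQ_l)\|\leq CK .
\end{equation}
The first bound is the endpoint Strichartz estimate in $L^2_tL^{2d/(d-2),2}_x$ \cite[Theorem 10.1]{KT}, applied in the relative variable and combined with H\"older's inequality. For the second, split $w$ at height $K$ and use $\|w1_{|w|>K}\|_{L^2}\leq CK^{1-d/2}$.

Set $w^k=w1(2^{-k-1}<|w|\leq2^{-k})$ for $k\in\mathbb Z$, so that $\|w^k\|_{L^2}\leq2^{d/2}2^{k(d/2-1)}$. The kernel of $e^{it\Delta}$ has modulus $(4\pi|t|)^{-d/2}$. Freezing the other variables and taking a Hilbert--Schmidt norm gives, for $w,v\in\W$ and $j\geq3$,
\begin{equation}\label{eq.disp}
\|w^k_{12}e^{it\Delta_1}v^{k'}_{1j}\|,\quad \|w^k_{12}e^{it(\Delta_1+\Delta_2)}v^{k'}_{12}\|\ \leq\ |t|^{-d/2}2^{(k+k')(d/2-1)} .
\end{equation}

Given $T_0\in(0,1]$, a self-adjoint operator $H$ and a bounded operator $A$, put
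$$\sigma_H(A)=\sup_{\|f\|=1}\|Ae^{-itH}f\|_{L^2(0,T_0)}.$$
By duality, $\|\int_Ie^{isH}A^*G(s)ds\|\leq\sigma_H(A)\|G\|_{L^2(I)}$ for every interval $I\subset[0,T_0]$.

\begin{lem}\label{le.ret}
Let $(A_k)_{k\in\mathbb Z}$ and $(B_k)_{k\in\mathbb Z}$ be operators of norm at most $2^{-k}$, with $\sigma_H(A_k),\sigma_H(B_k)\leq M$. Assume that for some $\eta\in(0,1]$,
$$\|A_ke^{-itH}B_{k'}^*\|\leq\eta|t|^{-d/2}2^{(k+k')(d/2-1)}.$$
Then the matrix of operators
$$R_{kk'}G(t)=\int_0^tA_ke^{-i(t-s)H}B_{k'}^*G(s)\,ds$$
has norm at most $C(1+M)\eta^{1/2d}$ on $\ell^2(\mathbb Z;L^2(0,T_0))$.
\end{lem}
\proof
Split the integral at $t-s=\tau:=\eta^{1/d}2^{k+k'+|k-k'|/2}$. By Young's inequality and $d\geq3$, the part $t-s>\tau$ has norm at most
$$C\eta\,(2^{k+k'}/\tau)^{d/2-1}\leq C\eta^{1/2}2^{-|k-k'|/4}.$$
The part $t-s\leq\tau$ is bounded at time $t$ by $2^{-k}M\|G\|_{L^2(t-\tau,t)}$, so its norm is at most $2^{-k}M\tau^{1/2}$. The same argument for its adjoint gives $2^{-k'}M\tau^{1/2}$. The smaller of these two numbers is $M\eta^{1/2d}2^{-|k-k'|/4}$. Schur's test concludes.
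\fin

\subsection{Smoothing uniformly in the number of particles}
Fix $\kappa'>\kappa(V)$, and then $\lambda_0$ so large that $(|V|1_{|V|>\lambda_0}/\kappa')^{1/2}$ obeys the distribution bound defining $\W$. For every finite $\lambda$, the potential $U=V_\lambda$ decomposes as
$$
U=\kappa'vv'+U^b,\qquad v,v'\in\W\text{ even},\quad v=|v'|,\quad\|U^b\|_\infty\leq\lambda_0 .
$$
On $L^2(\rz^{dn})$, with no symmetry imposed, and for $1\leq L\leq n$, consider
$$
\V=\e\sum_{j<l}U_{jl},\qquad\Pi=1\Big(\sum_jQ_j\leq L\Big),\qquad\tilde H=H_0+\Pi\V\Pi .
$$
For $L=n$, $\tilde H$ is the true Hamiltonian. Smaller values of $L$ will be needed only for Theorem~\ref{th.large}.

\begin{prop}\label{pr.smooth}
There is $c_d>0$ with the following property. If $\e n\leq m$ and
\begin{equation}\label{eq.small}
\kappa'\,\e n\,(L/n)^{1/4d}\leq c_d,
\end{equation}
then, for some $T_0$ depending only on $d,m,\kappa',\lambda_0,K$,
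\begin{equation}\label{eq.kato}
\sigma_{\tilde H}(w_{jl})\leq C\qquad\text{for all }w\in\W,\ j\neq l .
\end{equation}
Moreover, let $A$ be an operator on $\Z$ with $\|A\|\leq1$ and $AP=0$, and let $A_1$ be its action on $x_1$. Then for $0<\tau\leq T_0$,
\begin{equation}\label{eq.onebody}
\sigma_{\tilde H}(A_1)\leq C'\big(\tau^{-1/2}\sigma_{-\Delta}(A)+\tau^{1/2}\big).
\end{equation}
\end{prop}
\proof
For $J\subset\{1,\dots,n\}$ and an integer $\ell\leq L$, set
$$
\Pi_{J,\ell}=1\Big(\sum_{j\in J}Q_j\leq\ell\Big),\qquad
H_{J,\ell}=H_0+\e\,\Pi_{J,\ell}\sum_{j<l,\ j,l\in J}U_{jl}\,\Pi_{J,\ell}.
$$
Let $M_{J,\ell}$ be the supremum of $\sigma_{H_{J,\ell}}(w_{jl})$ over $w\in\W$ and over \emph{all} pairs $j\neq l$ in $\{1,\dots,n\}$. It is finite by \eqref{eq.free} and Duhamel's formula, because $U$ is bounded. We bound $M=M_{J,\ell}$ by induction on $|J|$.

Pairs disjoint from $J$ obey the free bound \eqref{eq.free}, and this settles $J=\emptyset$. The dynamics is also free on $\ker\Pi_{J,\ell}$. It remains to consider a pair which meets $J$, say $(1,2)$, and $\Psi(t)=e^{-itH_{J,\ell}}\Psi_0$ with $\Psi_0=\Pi_{J,\ell}\Psi_0$ normalized.

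\medskip
\noindent\textbf{1) Decoupling.} Let $S=\{1,2\}$ or $S=\{1\}$, and $Q_S=\prod_{j\in S}Q_j$. Put $J'=J\setminus S$ and $\ell'=\ell-|J\cap S|$, and let $\Pi',H',M'$ be the objects associated with $(J',\ell')$. We have
$$H'=-\sum_{j\in S}\Delta_j+H'',$$
where $H''$, like $\Pi'$, acts only on the variables outside $S$. Since $Q_S\Pi_{J,\ell}=Q_S\Pi'$,
$$
(i\partial_t-H')Q_S\Psi=\e\,\Pi'Q_S\sum U_{jl}\Psi ,
$$
where the sum runs over the pairs in $J$ which meet $S$. There are at most $2n$ of them.

For $j\in S$ and $l\in J'$, write $Q_j=Q_l+(Q_jP_l-Q_lP_j)$. For the pair $(1,2)$, write $Q_1Q_2=1-(1-Q_1Q_2)$. With \eqref{eq.free} we obtain
\begin{equation}\label{eq.dec}
(i\partial_t-H')Q_S\Psi=\e\kappa'\sum_{j\in S\cap J}\ \sum_{l\in J'}\Pi'Q_{S\setminus\{j\}}Q_l\,v_{jl}v'_{jl}\Psi+\e\kappa'\,\Pi'v_{12}v'_{12}\Psi+{\cal R}.
\end{equation}
The second term is present only if $S=\{1,2\}\subset J$, and
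$$\|{\cal R}(t)\|\leq2m\lambda_0+C\e\kappa'K\sum\|v'_{jl}\Psi(t)\|,$$
with the sum over the same pairs as above.

\medskip
\noindent\textbf{2) Proof of \eqref{eq.kato}.} Take $S=\{1,2\}$. As $w_{12}$ commutes with $H''$, we have $\sigma_{H'}(w_{12})\leq C$. Insert Duhamel's formula for \eqref{eq.dec} in $\|w_{12}\Psi\|_{L^2(0,T_0)}$. The component $(1-Q_S)\Psi$, the initial datum and ${\cal R}$ contribute at most
$$C\big(KT_0^{1/2}+1+m\lambda_0T_0+m\kappa'KT_0^{1/2}M\big).$$

The sum with $j=1$ in \eqref{eq.dec} equals $\e\kappa'\sqrt n\sum_kB_k^*G_k$, where
$$
B_kf=n^{-1/2}\big(v^k_{1l}Q_lQ_2\Pi'f\big)_{l\in J'},\qquad
G_k=\big(1(v^k_{1l}\neq0)\,v'_{1l}\Psi\big)_{l\in J'} .
$$
We have $\sum_k\|G_k\|^2_{L^2(0,T_0)}\leq nM^2$ and $\|B_k\|\leq2^{-k}$. The projection $Q_2\Pi'$ commutes with $H'$ and $Q_l=1-P_l$, so
$$\sigma_{H'}(B_k)\leq M'+CKT_0^{1/2}.$$
With $A_k=w^k_{12}$, the main point is the identity
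$$
A_ke^{-itH'}B_{k'}^*G=n^{-1/2}e^{-itH''}\,\Pi'\sum_{l\in J'}Q_l\,\big(w^k_{12}e^{it\Delta_1}v^{k'}_{1l}\big)\,e^{it\Delta_2}Q_2G_l .
$$
The interacting propagator appears only as a unitary factor on the left. The inequality $\sum_{l\in J'}\|Q_l\Pi'f\|^2\leq L\|f\|^2$ gives by duality
$$\Big\|\Pi'\sum_lQ_lF_l\Big\|^2\leq L\sum_l\|F_l\|^2 .$$
By \eqref{eq.disp}, Lemma~\ref{le.ret} therefore applies with $\eta=(L/n)^{1/2}$. This sum thus contributes at most
$$C\kappa'\e n(L/n)^{1/4d}(1+M'+KT_0^{1/2})M .$$
The sum with $j=2$ is treated in the same way.

For the second term of \eqref{eq.dec}, apply Lemma~\ref{le.ret} with $B_k=v^k_{12}\Pi'$ and $\eta=1$. Its contribution is at most $C\e\kappa'M$, and $\e\kappa'\leq c_d$ by \eqref{eq.small}.

Altogether, with a constant $C_0$ depending only on $d$ and with $M'$ replaced by its maximum over the pairs,
$$
M\leq C_0\big(1+KT_0^{1/2}+m\lambda_0T_0\big)+C_0\big(m\kappa'KT_0^{1/2}+c_d(1+M'+KT_0^{1/2})\big)M .
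$$
Choose $c_d$ with $C_0c_d(2+6C_0)\leq1/4$. Choose $T_0$ with $KT_0^{1/2}\leq1$, $m\lambda_0T_0\leq1$ and $C_0m\kappa'KT_0^{1/2}\leq1/4$. Then $M'\leq6C_0$ implies $M\leq3C_0+M/2$, that is $M\leq6C_0$. The induction is complete.

\medskip
\noindent\textbf{3) Proof of \eqref{eq.onebody}.} Take $J=\{1,\dots,n\}$, $\ell=L$ and $S=\{1\}$. For an interval $I=[s,s']\subset[0,T_0]$, put $\omega(I)=n^{-1}\sum_l\|v'_{1l}\Psi\|^2_{L^2(I)}$. Equation \eqref{eq.dec} and the dual form of $\sigma_{H'}(v_{1l}Q_l)\leq C$ give
$$\|Q_1\Psi(t)-e^{-i(t-s)H'}Q_1\Psi(s)\|\leq C'\big(|I|+\omega(I)^{1/2}\big),\qquad t\in I .$$
Since $A_1=A_1Q_1$ and $H'=-\Delta_1+H''$,
$$\|A_1\Psi\|^2_{L^2(I)}\leq2\sigma_{-\Delta}(A)^2+C'|I|\big(|I|^2+\omega(I)\big).$$
Sum over a partition of $[0,T_0]$ into at most $2/\tau$ intervals of length at most $\tau$, and use $\omega([0,T_0])\leq C$.
\fin

\subsection{States with few fast particles}
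At large mass, \eqref{eq.small} requires $L\ll n$. We now transfer the estimates for $\tilde H$ to the part of the true solution which has few fast particles. Let $\delta>0$ satisfy
\begin{equation}\label{eq.delta}
\kappa'm^{1-1/4d}(2\delta)^{1/4d}\leq c_d .
\end{equation}
Then \eqref{eq.small} holds for $L=\min(n,\lfloor2\delta/\e\rfloor)$ whenever $\e n\leq m$.

Put $\n=\e\sum_jQ_j=\dG(Q)$ and $\delta_i=\delta(2-1/i)$ for $i\geq1$. Let $\chi_i$ be the continuous function which equals $1$ up to $\delta_i$, vanishes beyond $(\delta_i+\delta_{i+1})/2$, and is affine in between.

\begin{prop}\label{pr.loc}
Let $\e n\leq m$ and let $\Psi(t)=e^{-it(H_0+\V)}\Psi_0$ be symmetric and normalized. If $d\in\{3,4\}$, assume that $\lambda\leq\Lambda_\e$ or that $\sup_t\|(1+H_0)^{1/2}\Psi(t)\|\leq\Lambda_\e$. Then, for $\e$ small enough and every bounded operator $A$,
$$\|A\chi_1(\n)\Psi\|_{L^2(0,T_0)}\leq C'\sigma_{\tilde H}(A).$$
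\end{prop}
\proof
Let $i_\e$ be the largest $i$ such that $\delta_{i+1}-\delta_i\geq4\e$. It is of order $\e^{-1/2}$. The operator $\V$ changes $\n$ by at most $2\e$. Hence, for $i\leq i_\e$, the vectors $\Phi_i=\chi_i(\n)\Psi$ satisfy
$$(i\partial_t-\tilde H)\Phi_i=[\chi_i(\n),\V]\,\Phi_{i+1}.$$
The operator $\n+\e(P_j+P_l)$ commutes with $U_{jl}$. Therefore $[\chi_i(\n),U_{jl}]=[D_{jl},U_{jl}]$, where
$$D_{jl}=\chi_i(\n)-\chi_i\big(\n+\e(P_j+P_l)\big).$$
This operator has norm at most $C'\e i^2$, and $D_{jl}=(1-Q_jQ_l)D_{jl}=D_{jl}(1-Q_jQ_l)$.

Put $g=(1+|U|)^{3/8}$ if $d\in\{3,4\}$, and $g=1$ if $d\geq5$. By \eqref{eq.V}, $U/g$ is bounded in $L^2+L^\infty$ uniformly in $\lambda$. Hence $\|(U/g)_{jl}(1-Q_jQ_l)\|\leq C'$, and
$$
[\chi_i(\n),\V]=\sum_{j<l}\big(X_{jl}\,g_{jl}+g_{jl}\,Y_{jl}\big),\qquad\|X_{jl}\|+\|Y_{jl}\|\leq C'\e^2i^2 .
$$
If $d\geq5$, this commutator is bounded by $C'i^2$, and Duhamel's formula with $i=1$ ends the proof.

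Let $d\in\{3,4\}$. H\"older's inequality gives $\|g_{jl}f\|\leq\|(1+|U_{jl}|)^{1/2}f\|^{3/4}\|f\|^{1/4}$. Together with \eqref{eq.kato}, this yields
$$\|g_{jl}e^{-it\tilde H}f\|_{L^{8/3}(0,T_0)}\leq C'\|f\|.$$
So the operator $G\mapsto\int_0^{T_0}Ae^{-i(t-s)\tilde H}g_{jl}G(s)ds$ maps $L^{8/5}$ to $L^2$ with norm at most $C'\sigma_{\tilde H}(A)$. The Christ--Kiselev lemma \cite{CK} says that restricting a kernel to $s<t$ preserves an $L^q\to L^2$ bound, up to a constant, when $q<2$. This controls the terms $g_{jl}Y_{jl}\Phi_{i+1}$.

The terms $X_{jl}g_{jl}\Phi_{i+1}$ are estimated in $L^1_tL^2$. Set $y_i=1+\|(1+|U_{12}|)^{1/2}\Phi_i\|_{L^2(0,T_0)}$. By the symmetry of $\Phi_{i+1}$, we get
\begin{equation}\label{eq.rec}
\|A\Phi_i\|_{L^2(0,T_0)}\leq C'i^2\,\sigma_{\tilde H}(A)\,y_{i+1}^{3/4},\qquad i\leq i_\e .
\end{equation}
The choice $A=(1+|U_{12}|)^{1/2}$ gives $y_i\leq C'i^2y_{i+1}^{3/4}$.

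Either assumption implies $y_{i_\e+1}\leq C'\Lambda_\e$. For the second one, note that $\n$ commutes with $H_0$ and that $|V_{12}|\leq C'(1+H_0)$. Thus
$$\log y_2\leq\sum_{i\geq2}(3/4)^{i-2}\log(C'i^2)+(3/4)^{i_\e-1}\log(C'\Lambda_\e).$$
The right-hand side is bounded, because $\log\log\Lambda_\e=o(i_\e)$. It remains to use \eqref{eq.rec} with $i=1$.
\fin

\subsection{The estimates in the Fock space}
From now on, until Subsection~\ref{se.proof}, $\lambda_\e$ is finite, $V_\e=V_{\lambda_\e}$, and $\varrho_\e=1(\N\leq m)\varrho_\e1(\N\leq m)$. We consider two situations.
\begin{itemize}
\item[(A)] $\kappa'm\leq c_d$. We set $X=1$ and $\theta=-1$.
\item[(B)] The inequality \eqref{eq.delta} holds, together with one of the following: $d\geq5$; $\lambda_\e\leq\Lambda_\e$; $V\geq0$ and $\varrho_\e$ is supported in $\{\dG(-\Delta)\leq\Lambda_\e\}$. We set $X=\chi_1(\dG(Q))$ and $\theta=m-\delta$, with $K$ fixed but arbitrary.
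\end{itemize}
Represent $\varrho_\e$ by a unit vector of $\H\otimes\ell^2$. Let $\Psi(t)$ be its evolution and $\Phi(t)=X\Psi(t)$. We write $a\Psi$ and $a^2\Psi$ for the vector valued functions $x\mapsto a(x)\Psi$ and $(x,y)\mapsto a(y)a(x)\Psi$. Their $L^2$ norms are at most $\sqrt m$ and $m$.

\begin{cor}\label{co.fock}
In both situations, for all $T,R_0>0$,
\begin{align}
\limsup_{\e\to0}\int_0^T\big\||V_\e(x-y)|^{1/2}a^2\Phi(t)\big\|^2dt&<\infty,\label{eq.E1}\\
\lim_{R\to\infty}\limsup_{\e\to0}\int_0^T\big\|1(|x|\leq R_0)\,1(|D|>R)\,a\Phi(t)\big\|^2dt&=0 .\label{eq.E2}
\end{align}
\end{cor}
\proof
Work in each sector and on successive intervals of length $T_0$. In situation (A), use Proposition~\ref{pr.smooth} with $K=0$ and $L=n$. In situation (B), combine it with Proposition~\ref{pr.loc}. In the third case of (B), the conservation of energy and $V\geq0$ give
$$\la H_0\ra_t\leq\la H_0+\V\ra_0\leq C'\Lambda_\e/\e ,$$
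so that Proposition~\ref{pr.loc} applies for small $\e$.

For \eqref{eq.E2}, take $A=1(|x|\leq R_0)1(|D|>R)$ with $R>K$. The local gain of half a derivative for the free flow \cite{CS} gives $\sigma_{-\Delta}(A)\leq C_{R_0}R^{-1/2}$. Choose $\tau=R^{-1/2}$ in \eqref{eq.onebody}.
\fin

\section{Dynamical mean field limit}\label{se.dyn}
Fix an orthonormal basis $(e_i)$ of $\Z$ whose elements have compactly supported Fourier transforms. The functions $e_i^t=e^{it\Delta}e_i$ are bounded uniformly in $t$. We write $z_i=\la e_i,z\ra$.

\subsection{The classical flow}
For $z\in\Z$ and $u=e^{it\Delta}z$, put
$$
E(t,z)=\iint|V(x-y)|\,|u(x)|^2|u(y)|^2dxdy,\qquad\beta_i(t,z)=-i\la e_i^t,(V*|u|^2)u\ra,
$$
with $\beta_i=0$ where $E=\infty$. The Cauchy--Schwarz inequality and $V\in L^1+L^\infty$ give $|\beta_i|\leq C_i|z|E^{1/2}$.

\begin{lem}\label{le.flow}
\textbf{1)} For $z\in\Z$, the equation \eqref{eq.hartree} has a unique maximal solution $u(t)=\F_tz$ in $C(I_z;\Z)\cap L^4_{loc}(I_z;L^{2d/(d-1)})$ with $u(0)=z$. The mass is conserved and $\F_t$ is continuous on its open domain. If $\kappa(V)|z|^2$ is smaller than a constant depending on $d$, then $I_z=\rz$.\\
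\textbf{2)} Let $z:[0,T]\to\Z$ be bounded, with absolutely continuous coordinates. Assume that $\dot z_i=\beta_i(t,z(t))$ for all $i$ and that $\int_0^TE(t,z(t))dt<\infty$. Then $e^{it\Delta}z(t)=\F_tz(0)$ on $[0,T]$.
\end{lem}
\proof
Write $V=V^s+V^b$ with $V^s=V1_{|V|>\lambda_0}$, and let ${\cal S}=L^4_tL^{2d/(d-1)}_x$, which is a Strichartz space. On a time interval $I$, the weak Young inequality gives
\begin{align*}
\|(V^s*(f_1f_2))f_3\|_{{\cal S}'}&\leq C\kappa'\textstyle\prod_j\|f_j\|_{\cal S},\\
\|(V^b*(f_1f_2))f_3\|_{L^1L^2}&\leq\lambda_0|I|\textstyle\prod_j\|f_j\|_{L^\infty L^2}.
\end{align*}
Statement 1) follows from the usual contraction argument \cite[Chapter 4]{Caz}. When $\kappa'|z|^2$ is small, the time step depends only on $\lambda_0|z|^2$, and the solution is global.

For 2), set $u=e^{it\Delta}z(t)$. The Cauchy--Schwarz and H\"older inequalities give
$$
|\la\psi,(V^s*|u|^2)u\ra|\leq E^{1/2}|u|\,\big\||V^s|*|\psi|^2\big\|_\infty^{1/2}\leq C'E^{1/2}|u|\,\|\psi\|_{L^{2d/(d-2),2}} .
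$$
Thus $(V*|u|^2)u$ belongs to $L^2_tL^{2d/(d+2),2}_x+L^1_tL^2_x$. By \cite[Theorem 10.1]{KT}, the corresponding Duhamel expression with datum $z(0)$ lies in $C([0,T];\Z)\cap{\cal S}$. It has the same coordinates as $u(t)$ in the basis $(e_i^t)$. So $u$ is the solution of 1).
\fin

\subsection{Localized observables}
We use the following facts from \cite[Theorem 2.7, Proposition 2.9, Lemma 2.14]{AN11}. A sequence of states supported in $\{\N\leq m\}$ has a subsequence with a single Wigner measure. This measure is carried by the ball ${\cal B}=\{|z|^2\leq m\}$. Along the subsequence, the expectation of any product of operators $a(e_i),a^*(e_i)$ converges to the integral of the corresponding product of $z_i,\bar z_i$.

Let $p$ be the projection on ${\rm span}(e_1,\dots,e_r)$, and let $\N_p=\dG(p)$. In situation (B), choose $K$ such that $p\leq P$.

A family $O=(O_\e)$ is called \emph{admissible} if it is a finite sum of terms $g_\e(\N_p)\,c$ of the following kind:
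\begin{itemize}
\item $c$ is a fixed product of operators $a(e_i),a^*(e_i)$;
\item $g_\e\to g$ in $C^\infty(\rz)$;
\item for small $\e$, all the $g_\e$ are supported in one half-line $[\theta',\infty)$ with $\theta'>\theta$.
\end{itemize}
Its \emph{symbol} $f$ is the corresponding sum of the functions $g(|pz|^2)c(z,\bar z)$. Approximating $g$ by polynomials shows that the expectation of $O$ converges to the integral of $f$ against the Wigner measure.

For $i\leq r$ we have $a(e_i)g(\N_p)=g(\N_p+\e)a(e_i)$, and for $i>r$ these operators commute. Hence admissible families are stable under adjoints and under multiplication by $a(e_i)$ and $a^*(e_i)$. Moreover
$$O_i:=\e^{-1}[a(e_i),O]$$
is admissible with symbol $\partial_{\bar z_i}f$, and it vanishes except for finitely many $i$.

Let $O(t)=e^{-itH_0}Oe^{itH_0}$. This is the same observable built on $(e_i^t)$ and $p^t=e^{it\Delta}pe^{-it\Delta}$. For admissible $O$ and small $\e$,
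\begin{equation}\label{eq.local}
O(t)(1-X)\Psi=0,\qquad O(t)\,a(1-X)\Psi=0,\qquad O(t)\,a^2(1-X)\Psi=0 .
\end{equation}
In situation (A) this is trivial. In situation (B), the operators $\N$, $\N_{p^t}$ and $\dG(Q)$ commute, and $\dG(Q)\leq\N-\N_{p^t}$. So $(1-X)\Psi$ is supported in $\{\N_{p^t}<\theta\}$. The annihilation operators preserve this subspace, and $O(t)$ vanishes on it.

\subsection{The Liouville equation}
Let $\tilde\varrho_\e(t)=e^{itH_0}\varrho_\e(t)e^{-itH_0}$ and fix $T>0$.

\begin{prop}\label{pr.liou}
In both situations, every sequence $\e\to0$ has a subsequence with the following properties. For each $t\in[0,T]$, let $\tilde\mu_t$ be any Wigner measure of $\tilde\varrho_\e(t)$ along this subsequence. Then the restriction of $\tilde\mu_t$ to $\{|pz|^2>\theta\}$ does not depend on this choice and is Borel in $t$. For every smooth $h\geq0$ supported in $(\theta,\infty)$,
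\begin{equation}\label{eq.Efin}
\int_0^T\!\!\int h(|pz|^2)E(t,z)\,d\tilde\mu_t\,dt<\infty .
\end{equation}
For every real admissible symbol $f$ and $t\in[0,T]$,
\begin{equation}\label{eq.liou}
\int f\,d\tilde\mu_t-\int f\,d\tilde\mu_0=\int_0^t\!\!\int2{\rm Re}\sum_i\overline{\beta_i(s,z)}\,\partial_{\bar z_i}f(z)\,d\tilde\mu_s\,ds .
\end{equation}
\end{prop}
\proof
\textbf{1) The commutator.} Let $O$ be a symmetric admissible family with symbol $f$, and set $O_{ij}=(O_i)_j$. From $a(x)=\sum_ie_i^t(x)a(e_i^t)$ we get
\begin{align*}
[a(y)a(x),O(t)]={}&\e\sum_i\big(e_i^t(x)O_i(t)a(y)+e_i^t(y)O_i(t)a(x)\big)\\
&+\e^2\sum_{i,j}e_i^t(x)e_j^t(y)O_{ij}(t).
\end{align*}
The interaction part of $H_\e$ has the form $\frac12\la a^2\cdot,V_\e a^2\cdot\ra$, and $\la a^2\Psi,V_\e O(t)a^2\Psi\ra$ is real. For a potential $U$, define
$$\T_i^t[U]:\varphi\mapsto U(x-y)e_i^t(x)\varphi(y),\qquad J_i[U](t)=\la a^2\Phi,(\T_i^t[U]\otimes O_i(t))\,a\Phi\ra .$$
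Using the evenness of $V_\e$, and \eqref{eq.local} for $O_i,O_{ij}$ and their adjoints, we find
\begin{equation}\label{eq.der}
\frac{d}{dt}\Tr[\tilde\varrho_\e(t)O]=-2{\rm Im}\sum_iJ_i[V_\e]-\e\,{\rm Im}\sum_{i,j}\la a^2\Phi,V_\e\,e_i^t\otimes e_j^t\otimes O_{ij}(t)\Phi\ra .
\end{equation}
Whenever $|U|\leq|V_\e|$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq.CS}
|J_i[U]|\leq C_O\,\big\||V_\e|^{1/2}a^2\Phi\big\|\ \big\||U|*|e_i^t|^2\big\|_\infty^{1/2}.
\end{equation}
Similarly, the last term of \eqref{eq.der} is at most $C_O\,\e\,\||V_\e|^{1/2}a^2\Phi\|$. By \eqref{eq.E1}, the derivative \eqref{eq.der} is bounded in $L^2(0,T)$, and its last term tends to $0$ in this space.

\medskip
\noindent\textbf{2) Extraction.} By 1), the functions $t\mapsto\Tr[\tilde\varrho_\e(t)O]$ are equicontinuous for each admissible $O$. Apply Ascoli's theorem and a diagonal extraction to a countable family of observables whose symbols are dense, for the uniform norm on ${\cal B}$, among the admissible symbols.

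Along the resulting subsequence, all the Wigner measures at time $t$ give the same integral to each admissible symbol. Hence $\Tr[\tilde\varrho_\e(t)O]\to\int f\,d\tilde\mu_t$ for every $t$ and every admissible $O$, and the limit is continuous in $t$. The Stone--Weierstrass theorem on the weakly compact set ${\cal B}$ gives the first assertion.

\medskip
\noindent\textbf{3) Proof of \eqref{eq.Efin}.} Put $V^\eta=V1(\eta<|V|\leq1/\eta)$. This function is in $L^1\cap L^\infty$, and it coincides with $V_\e$ on its support for small $\e$. Let $S$ be a finite rank operator on $\Z\otimes\Z$ with $0\leq S\leq|V^\eta(x-y)|$. By \eqref{eq.local},
$$\la a^2\Psi,(S\otimes h(\N_{p^t}))a^2\Psi\ra\leq C_h\big\||V_\e|^{1/2}a^2\Phi\big\|^2.$$
Approximate $S$ in norm by finite matrices in the basis $(e_i^t\otimes e_j^t)$. By 2), the left-hand side then converges to $\int h(|pz|^2)\la u^{\otimes2},Su^{\otimes2}\ra d\tilde\mu_t$, where $u=e^{it\Delta}z$. Use Fatou's lemma and \eqref{eq.E1}, then let $S\uparrow|V^\eta|$ and $\eta\downarrow0$.

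\medskip
\noindent\textbf{4) The limit for $V^\eta$.} Write $\T^t=\T_i^t[V^\eta]$. We have
$$\|\T^t\varphi\|^2=\int\big(|V^\eta|^2*|e_i^t|^2\big)|\varphi|^2 .$$
The weight is bounded and tends to $0$ at infinity, uniformly for $t\in[0,T]$. By \eqref{eq.E2}, replacing $\T^t$ by $\T^t1(|D|\leq R)$ changes $J_i[V^\eta]$ by an amount whose $L^1(0,T)$ norm tends to $0$ as $\e\to0$ and then $R\to\infty$.

The operator $\T^t1(|D|\leq R)$ is Hilbert--Schmidt, since $V^\eta\in L^2$. It is therefore a norm limit of finite combinations of the operators $|e_j^t\otimes e_k^t\ra\la e_l^t|$. By \eqref{eq.local}, each of these yields the expectation in $\tilde\varrho_\e(t)$ of the admissible observable $a^*(e_j)a^*(e_k)O_i\,a(e_l)$. Step 2) and dominated convergence, first as $\e\to0$ and then as $R\to\infty$, give
\begin{align*}
\lim_{\e\to0}\int_0^t-2{\rm Im}\,J_i[V^\eta]\,ds&=\int_0^t\!\!\int-2{\rm Im}\big(\la u^{\otimes2},\T^su\ra\,\partial_{\bar z_i}f\big)d\tilde\mu_sds\\
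&=\int_0^t\!\!\int2{\rm Re}\big(\overline{\beta_i^\eta}\,\partial_{\bar z_i}f\big)d\tilde\mu_sds .
\end{align*}
Here $u=e^{is\Delta}z$, and $\beta^\eta_i$ is defined like $\beta_i$ with $V^\eta$ in place of $V$.

\medskip
\noindent\textbf{5) The limit $\eta\to0$.} For $U=V_\e-V^\eta$ with $\e$ small, and for $U=V-V^\eta$,
$$\big\||U|*|e_i^t|^2\big\|_\infty\leq\eta+\|e_i^t\|_\infty^2\int_{|V|>1/\eta}|V| .$$
The right-hand side tends to $0$ with $\eta$, uniformly in $t$. By \eqref{eq.CS} and \eqref{eq.E1}, $J_i[V_\e-V^\eta]$ is thus small in $L^1(0,T)$, uniformly for small $\e$. In the same way $|\beta_i-\beta_i^\eta|\leq o(1)E^{1/2}$ on ${\cal B}\cap\{E<\infty\}$, and \eqref{eq.Efin} applies. This proves \eqref{eq.liou}.
\fin

\subsection{Transport for states localized in a ball}
We use the superposition principle of Ambrosio and Trevisan \cite[Theorem 7.1]{AT}, which reads as follows. Let $(\nu_t)_{t\in[0,T]}$ be a weakly continuous family of probability measures on $\rz^\infty$. Assume that it solves $\partial_t\nu+{\rm div}(b\nu)=0$ against smooth cylindrical functions, where $b$ is Borel and $\int_0^T\!\int|b^j|d\nu_tdt<\infty$ for every $j$. Then there is a probability measure on $C([0,T];\rz^\infty)$ with time marginals $\nu_t$, carried by curves whose coordinates are absolutely continuous and which solve $\dot y=b(t,y)$.

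Put $\tilde\F_t=e^{-it\Delta}\F_t$.

\begin{prop}\label{pr.transport}
In the setting of Proposition~\ref{pr.liou}, let $\theta_1>\theta$ and
$$G=\big\{z:\ [0,T]\subset I_z,\ \ \min_{t\in[0,T]}|p\tilde\F_tz|^2>\theta_1\big\}.$$
Then $\tilde\mu_T\geq(\tilde\F_T)_*(1_G\,\tilde\mu_0)$.
\end{prop}
\proof
Let $h$ be smooth, vanishing on $(-\infty,\theta_1]$ and positive on $(\theta_1,\infty)$. Define $\Theta:{\cal B}\to\rz^\infty$ by
$$\Theta(z)=h(|pz|^2)\,(1,{\rm Re}\,z_1,{\rm Im}\,z_1,{\rm Re}\,z_2,\dots).$$
This map is weakly continuous, so its range is compact. It is injective on $\Omega={\cal B}\cap\{|pz|^2>\theta_1\}$. Outside $\Omega$ it vanishes together with its derivatives. Set $\nu_t=\Theta_*\tilde\mu_t$. Define $b(t,\Theta(z))=D\Theta(z)\beta(t,z)$ for $z\in\Omega$, and $b=0$ elsewhere.

If $\psi$ is smooth and cylindrical, then $\psi\circ\Theta-\psi(0)$ depends on finitely many coordinates and vanishes outside $\Omega$. Fix a smooth $g$ supported in $(\theta,\infty)$ and equal to $1$ on $[\theta_1,\infty)$. On ${\cal B}$, the function $\psi\circ\Theta-\psi(0)$ is a $C^1$ limit of symbols $g(|pz|^2)c_k(z,\bar z)$, where the $c_k$ are polynomials in a fixed finite set of coordinates. By \eqref{eq.Efin} and \eqref{eq.liou}, the pair $(\nu_t,b)$ satisfies the hypotheses of the superposition principle.

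Almost every curve $y$ given by this principle stays in $\Theta({\cal B})$. Where its first coordinate $y_0$ is positive, write $y(t)=\Theta(z(t))$. By \eqref{eq.Efin}, almost surely,
$$\int_{\{y_0>0\}}y_0(t)E(t,z(t))\,dt<\infty .$$
On any interval $[0,t_1]$ where $y_0>0$, the quotient rule gives $\dot z_i=\beta_i(t,z)$. Lemma~\ref{le.flow} then gives $z(t)=\tilde\F_tz(0)$ on this interval.

If $z(0)\in G$, then $y_0(t)=h(|p\tilde\F_tz(0)|^2)$ stays above a positive constant as long as it does not vanish. By continuity it does not vanish on $[0,T]$, and $y(T)=\Theta(\tilde\F_Tz(0))$. Therefore
$$\Theta_*\tilde\mu_T\geq\Theta_*(\tilde\F_T)_*(1_G\tilde\mu_0).$$
The claim follows because $\Theta$ is injective on $\Omega$.
\fin

\subsection{Proof of the main results}\label{se.proof}
Choose $\delta_d\leq c_d$ so small that two further properties hold. First, Lemma~\ref{le.flow} gives global solutions when $\kappa(V)|z|^2<\delta_d$. Second, the interaction in \eqref{eq.H} has relative form bound at most $1/2$ when $\kappa(V)\e n<\delta_d$; this follows from the Sobolev embedding $\dot H^1\subset L^{2d/(d-2),2}$.

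We treat a time $T>0$, negative times being similar. It is enough to prove the result along some subsequence of any given sequence $\e\to0$. In case (iii) of Theorem~\ref{th.large}, we first project $\varrho_\e$ on $\{\dG(-\Delta)\leq\Lambda_\e\}$ and normalize it. This changes it by $o(1)$ in trace norm.

\medskip
\noindent\textbf{1) Localization of the particle number.} Let $\sum_l\zeta_l^2=1$ be a locally finite partition of unity on $[0,\infty)$, with real $\zeta_l\in C_c^\infty(\rz)$. We have $e^{is\N}W(\xi)e^{-is\N}=W(e^{is\e}\xi)$. Also, by \cite[Lemma 3.1]{AN08},
\begin{equation}\label{eq.weyl}
\|(W(\xi)-W(\xi'))(1+\N)^{-1/2}\|\leq C_{\xi,\xi'}|\xi-\xi'|,
\end{equation}
with a constant which is bounded on bounded sets. Writing $\zeta_l$ as a Fourier integral shows that $\|[\zeta_l(\N),W(\xi)]\zeta_l(\N)\|\to0$.

After extraction, $\Tr[\varrho_\e\zeta_l^2(\N)]\to\alpha_l$ for all $l$, and $\sum_l\alpha_l=1$ by tightness. When $\alpha_l>0$, let $\varrho^l_\e$ be the normalization of $\zeta_l(\N)\varrho_\e\zeta_l(\N)$. We may assume that it has single Wigner measures $\mu^l_0$ and $\mu^l_T$ at the times $0$ and $T$.

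Since $\N$ commutes with $H_\e$, tightness and the commutator bound show that $\varrho_\e(T)$ has the single Wigner measure $\sum_l\alpha_l\mu_T^l$. Likewise $\mu_0=\sum_l\alpha_l\mu_0^l$. It remains to prove that $\mu_T^l=(\F_T)_*\mu_0^l$ for each $l$ with $\alpha_l>0$.

\medskip
\noindent\textbf{2) Reduction to bounded potentials.} Suppose that $\lambda_\e=\infty$. On each of the finitely many sectors which carry $\varrho_\e^l$, the forms associated with $V_\lambda$ are, after adding a constant, equivalent to the $H^1$ norm uniformly in $\lambda$. Moreover $(V_\lambda-V)_{jk}\psi\to0$ in $H^{-1}$ for every $\psi\in H^1$. The resolvent identity gives strong resolvent convergence as $\lambda\to\infty$. We may thus replace $\lambda_\e$ by a finite value, at least $1/\e$, and change $\varrho_\e^l(T)$ by at most $\e$ in trace norm. In Theorem~\ref{th.large} this step occurs only in the cases (i) and (iii), which put no upper bound on the cut-off.

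\medskip
\noindent\textbf{3) Proof of Theorem~\ref{th.main}.} Choose the partition so fine that each $\varrho_\e^l$ with $\alpha_l>0$ is supported in some $\{\N\leq m_l\}$ with $\kappa(V)m_l<\delta_d$. This is automatic when $\kappa(V)=0$. Pick $\kappa'>\kappa(V)$ with $\kappa'm_l\leq c_d$, so that we are in situation (A).

Take $\theta_1=-1/2$ in Proposition~\ref{pr.transport}. By Lemma~\ref{le.flow}, the set $G$ contains the ball $\{|z|^2\leq m_l\}$. Hence $\mu^l_T\geq(\F_T)_*\mu_0^l$. Both sides are probability measures, so they are equal.

\medskip
\noindent\textbf{4) Proof of Theorem~\ref{th.large}.} Fix $\kappa'>\kappa(V)$, and let $\delta(m)$ be the largest $\delta\leq1$ satisfying \eqref{eq.delta}. Choose the partition so that each $\zeta_l$ is supported in an interval $[m-\delta/4,m]$, with $m=m_l$ and $\delta=\delta(m_l)$. We are then in situation (B).

The family $\varrho_\e^l$ inherits $(NL)$. So for every $\eta>0$ there is a finite rank projection $p'$ such that $\dG(p')\geq m-\delta/4-\eta$ with probability at least $1-\eta$, for small $\e$. The law of $\dG(p')$ converges to the law of $|p'z|^2$ under $\mu_0^l$, because the supports are bounded and the moments converge. It follows that $|z|^2\geq m-\delta/4$ for $\mu_0^l$-almost every $z$.

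Apply Proposition~\ref{pr.transport} with $\theta_1=m-\delta/2$ and with $p$ of rank $r$, and call $G_r$ the corresponding set. The extraction depends on $r$, but $\mu_0^l$ and $\mu_T^l$ do not. We obtain
$$\mu_T^l\geq(\F_T)_*(1_{G_r}\mu_0^l)\qquad\text{for all }r .$$
For $\mu_0^l$-almost every $z$, the orbit $\{\tilde\F_tz:\ 0\leq t\leq T\}$ is a compact subset of a sphere of squared radius at least $m-\delta/4$. Such a $z$ belongs to $G_r$ for large $r$. Letting $r\to\infty$ ends the proof.

\medskip
\noindent\textbf{5) Proof of Corollary~\ref{co.bbgky}.} By \cite[Propositions 2.11 and 2.12]{AN11}, a family with a single Wigner measure which satisfies $(PI)$ has the two stated convergence properties. Applied at time $0$ to $b(z)=|(1-p)z|^2$, this also shows that $(PI)$ implies $(NL)$. The quantum dynamics conserves $\N$ and $\F_t$ conserves $|z|$. Hence $(PI)$ holds at time $t$, and the same propositions apply to $\varrho_\e(t)$.
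\fin

\section{Examples}\label{se.ex}
\subsection{Hermite states and the mass-critical Hartree equation}
Let $\varphi\in\Z$ with $|\varphi|=1$, let $\e=1/n$ and $\varrho_\e=|\varphi^{\otimes n}\ra\la\varphi^{\otimes n}|$. This sequence satisfies $(PI)$, and its Wigner measure is uniform on the circle $\{e^{is}\varphi\}$, see \cite[Section 4.1]{AN11}. For $V\in L^{d/2}+L^\infty_0$, Theorem~\ref{th.main} and Corollary~\ref{co.bbgky} give
\begin{equation}\label{eq.chaos}
\gamma_\e^{(k)}(t)\longrightarrow|\F_t\varphi\ra\la\F_t\varphi|^{\otimes k}\quad\text{in trace norm},
\end{equation}
for all $k$ and $t$, with no regularity assumption on $\varphi$.

\begin{cor}\label{co.critical}
Let $V=c|x|^{-2}$.\\
\textbf{1)} Without cut-off, \eqref{eq.chaos} holds for all $t\in\rz$ in each of the following cases:
\begin{itemize}
\item $|c|$ is smaller than a constant depending on $d$;
\item $c>0$ and $d\geq5$;
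\item $c>0$ and $\int|\hat\varphi(\xi)|^2\big(\log\log(e^2+|\xi|)\big)^3d\xi<\infty$.
\end{itemize}
\textbf{2)} With any cut-off $\lambda_\e\leq\Lambda_\e$ tending to infinity, \eqref{eq.chaos} holds for every $c\in\rz$, every normalized $\varphi\in L^2$ and every $t\in I_\varphi$.
\end{cor}
\proof
The first case is Theorem~\ref{th.main}. For $c>0$, one has $I_\varphi=\rz$ for all $\varphi\in L^2$ by the main theorem of \cite{MMRZ}. The other cases then follow from Theorem~\ref{th.large}. In the third one, condition (iii) holds because
$$\Tr[\varrho_\e1(\dG(-\Delta)>\Lambda_\e)]\leq n\int_{|\xi|^2>\Lambda_\e}|\hat\varphi|^2=n\cdot o(\e).$$
\fin

\subsection{Necessity of the assumptions on the potential}
\begin{prop}\label{pr.counter}
The conclusion of Theorem~\ref{th.main} fails for some tight family of coherent states in each of the following cases:\\
\textbf{1)} $V=-|x|^{-2}$, with the cut-off $\lambda_\e=1/\e$;\\
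\textbf{2)} $V\equiv1$.
\end{prop}
\proof
We look for a sequence $z_k$ of constant norm such that $z_k\rightharpoonup z$ and $\F_1z_k\rightharpoonup z'\neq\F_1z$.

Suppose it is found. For fixed $k$, the coherent states centred at $z_k$ satisfy $(PI)$. Their Wigner measure is $\delta_{z_k}$ at time $0$ and $\delta_{\F_1z_k}$ at time $1$. This follows from Theorem~\ref{th.large} in case 1), and from \cite[Theorem 1.1]{AN11} in case 2). Let $k=k(\e)$ tend to infinity slowly enough. The characteristic functions at the times $0$ and $1$ then converge, on a countable dense set of $\xi$, to those of $\delta_z$ and $\delta_{z'}$. The convergence extends to all $\xi$ by \eqref{eq.weyl}, since the expectation of $\N$ is bounded. Thus $\mu_0=\delta_z$ and $\mu_1=\delta_{z'}\neq(\F_1)_*\mu_0$.

In case 1), let $Q_0\in H^1$ be a positive solution of $-\Delta Q_0+Q_0=(|x|^{-2}*Q_0^2)Q_0$. For $t>0$,
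$$S(t,x)=t^{-d/2}e^{i(|x|^2-4)/4t}\,Q_0(x/t)$$
is the pseudoconformal solution of \eqref{eq.hartree}; see \cite[Section 1]{MMRZ} for both facts. Take $z_k=S(1/k)$. Then $z_k\rightharpoonup0$, while $\F_1z_k=S(1+1/k)\to S(1)\neq0=\F_1(0)$.

In case 2), $\F_tz=e^{-it|z|^2}e^{it\Delta}z$. Take $z\neq0$ and $z_k=z+f_k$, where $(f_k)$ is orthonormal and orthogonal to $z$. Then $\F_1z_k\rightharpoonup e^{-i}\,\F_1z$.
\fin

In the first example, $\N$ converges in probability to $|Q_0|^2$. The condition $\kappa(V)m<\delta_d$ in Theorem~\ref{th.main} is therefore optimal up to the value of $\delta_d$. The same example shows that $(NL)$ cannot be omitted from Theorem~\ref{th.large}.

\end{document}
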